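\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\NN}{\mathbb N}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Frames as small perturbations of Riesz bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the redundancy of a frame for an infinite-dimensional Hilbert space can be removed by perturbations that are arbitrarily small in the $\ell^p$-norm of the coefficients, $p\ne2$. Given a frame $(f_n)_n$, $1\le p<2$ and $\eps>0$, we construct a Riesz basis $(e_n)_n$ with the same frame operator such that $\|(\la x,e_n-f_n\ra)_n\|_p\le\eps\|(\la x,f_n\ra)_n\|_p$ for all $x$. The basis is orthonormal if the frame is Parseval. For $0<p<1$ the same holds after zero vectors are added to the frame. It follows that every $\ell^1$-frame-bounded set is $\ell^1$-bounded with respect to a Riesz basis. A companion result for $p>2$ shows that every Bessel sequence is a uniform limit of Riesz bases, which answers a question of Christensen and Hasannasab. We also answer the questions of Haak and Haase on unions and translates of $\ell^1$-frame-bounded sets and decide three conjectures of Heil and Yu.
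\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a separable infinite-dimensional Hilbert space, real or complex. A countable family $F=(f_n)_{n\in I}$ in $H$ is a \emph{Bessel sequence} if its \emph{analysis operator}
$$U_F:H\to\ell^2(I),\qquad U_Fx=(\la x,f_n\ra)_{n\in I},$$
is well defined and bounded. It is a \emph{frame} if there are constants $A,B>0$, the \emph{frame bounds}, such that
$$A\|x\|^2\le\|U_Fx\|_2^2\le B\|x\|^2,\qquad x\in H.$$
The operator $U_F^*U_F$ is called the \emph{frame operator}, and the frame is \emph{Parseval} if this operator is the identity. Each bounded operator $U:H\to\ell^2(I)$ is the analysis operator of exactly one Bessel sequence, namely $(U^*\delta_n)_n$, where $(\delta_n)_n$ is the standard basis of $\ell^2(I)$. Under this correspondence Parseval frames, Riesz bases and orthonormal bases correspond to isometries, invertible operators and unitary operators, respectively. We refer to \cite{C} for these facts.

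A frame that is not a Riesz basis is called redundant. The two most obvious ways of removing redundancy do not work.

\begin{remark}\label{obstacles}
(a) One cannot in general delete vectors, since there are frames that contain no Riesz basis \cite{CC}.

(b) One cannot use a perturbation of Paley--Wiener type. Suppose that $F$ is a frame, $E$ is a Riesz basis, $\eps<1$, and
\begin{equation}\label{PW}
\|U_Ex-U_Fx\|_2\le\eps\|U_Fx\|_2,\qquad x\in H.
\end{equation}
The operators $U_F+t(U_E-U_F)$, $0\le t\le1$, are then bounded from below, so they have the same semi-Fredholm index. Hence $F$ is already a Riesz basis.
\end{remark}

In applications the size of a coefficient sequence is often measured in $\ell^p$ with $p<2$, since this expresses sparsity. The case $p=1$ leads to the following notions.

\begin{definition}\label{defbdd}
A set $M\subseteq H$ is \emph{$\ell^1$-frame-bounded} if there is a frame $F$ for $H$ such that $\sup_{x\in M}\|U_Fx\|_1<\infty$. It is \emph{$\ell^1$-bounded} if $F$ can be chosen to be a Riesz basis. For a frame $F$ we write $H_F=\{x\in H:U_Fx\in\ell^1\}$.
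\end{definition}

Haak and Haase \cite{HH} introduced $\ell^1$-frame-bounded sets in order to derive square function estimates from a bounded $H^\infty$-calculus. Heil and Yu \cite{HY} studied both notions systematically. We consider three problems which, as far as we know, have remained open.

\begin{itemize}
\item[(P1)] \emph{Is every $\ell^1$-frame-bounded set $\ell^1$-bounded?} In \cite{HY} this is proved under the hypothesis that $\ell^1$-bounded sets are closed under finite unions, and it is one of the consequences that lead the authors to conjecture that the hypothesis is false.
\item[(P2)] \emph{Given a frame $(f_n)_n$ and $\eps>0$, is there a Riesz basis $(e_n)_n$ with $\|e_n-f_n\|\le\eps$ for all $n$?} This question comes from dynamical sampling and is due to Christensen and Hasannasab \cite{CH}. They give a positive answer when $f_n\to0$ and when the frame has finite excess. As they point out, this does not cover the usual redundant Gabor and wavelet frames.
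\item[(P3)] \emph{Are finite unions and translates of $\ell^1$-frame-bounded sets $\ell^1$-frame-bounded?} This is asked in \cite{HH}. Heil and Yu conjecture that neither the $\ell^1$-bounded sets nor the spaces $H_E$, with $E$ a Riesz basis, are closed under finite unions or sums. They also conjecture that every bounded, uniformly separated set is $\ell^1$-bounded.
\end{itemize}

We solve all three. The main point is that the obstruction in Remark~\ref{obstacles}(b) is peculiar to the exponent $2$. If the $\ell^2$-norm in \eqref{PW} is replaced by the $\ell^p$-norm with $1\le p<2$, then for \emph{every} frame $F$ and \emph{every} $\eps>0$ the inequality is satisfied by some Riesz basis $E$ with the same frame operator.

The paper is arranged in the following way. Section 2 contains factorizations of small finite rank perturbations of the identity by matrices that are close to the identity column by column. In Section 3 we use them to approximate an arbitrary isometry $H\to\ell^2(I)$ by unitary operators (Theorem~\ref{unitary}).

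Section 4 contains the main result, Theorem~\ref{main}. It gives a positive answer to (P1), for all $0<p<2$ and with a constant arbitrarily close to $1$ (Corollary~\ref{domination}). It also shows that the usual decay rates of the coefficients of a Parseval frame are reproduced, for all vectors at once, by one orthonormal basis (Corollary~\ref{rates}).

In Section 5 we treat $p>2$ and answer (P2) positively, even for Bessel sequences (Theorem~\ref{uniform}). Section 6 deals with (P3). The answer is positive for translates (Proposition~\ref{translates}) and negative for unions (Theorem~\ref{unions}). The first two conjectures of Heil and Yu are true, and the third is false.

\medskip
All index sets are countable, and inner products are linear in the first variable. The norm $\|\cdot\|$ without a subscript is the Hilbert space norm or the corresponding operator norm. We write $1$ for identity operators and $a\otimes b$ for the operator $z\mapsto\la z,b\ra a$. If $I\subseteq J$, we regard $\ell^2(I)$ as a subspace of $\ell^2(J)$, and $\iota$ denotes any inclusion of this kind. The value of $\|z\|_p$ may be $\infty$.

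\section{Matrices with summable columns}

For $0<p<2$ and a linear map $A$ from $\ell^p(I)$ to sequences indexed by $J$ put
$$\nu_p(A)=\sup\{\|Az\|_p^{\min(p,1)}:\|z\|_p\le1\}.$$
The function $\nu_p$ is subadditive and submultiplicative. In particular,
\begin{equation}\label{product}
1+\nu_p(AB-\iota)\le\big(1+\nu_p(A-\iota)\big)\big(1+\nu_p(B-\iota)\big).
\end{equation}
If $A:\ell^2(I)\to\ell^2(J)$ is bounded and $0<q\le1$, the $q$-triangle inequality gives
\begin{equation}\label{columns}
\nu_q(A)=\sup_{n\in I}\|A\delta_n\|_q^q.
\end{equation}
For example, $\nu_q(a\otimes b)=\|a\|_q^q\|b\|_\infty^q$. Conditions of this type are the standard tool for transferring sparsity from one system to another; see \cite{K}.

\begin{lemma}\label{small}
Let $0<q\le1$, and let $\Delta:\ell^2(I)\to\ell^2(J)$ satisfy $\|\Delta\|\le3$ and $\nu_q(\Delta)\le\eta\le1$.
\begin{itemize}
\item[(a)] We have $\nu_p(\Delta)\le\eta$ for $q\le p\le1$, and $\nu_p(\Delta)\le3\eta^{2/p-1}$ for $1\le p<2$.
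\item[(b)] For $z\in\ell^2(I)$ and every finitely supported $z'$ we have $\|\Delta z\|\le\eta\|z'\|_1+3\|z-z'\|$. Thus, for fixed $z$, the norm $\|\Delta z\|$ tends to $0$ with $\eta$, uniformly in $\Delta$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{columns}, $\nu_p(\Delta)\le\nu_q(\Delta)^{p/q}\le\eta$ for $q\le p\le1$. The rest of (a) is the Riesz--Thorin theorem. In the real case we apply it to the complexification, which has the same norms on $\ell^1$ and $\ell^2$. Part (b) follows from $\|\Delta z'\|\le\|\Delta z'\|_1\le\eta\|z'\|_1$.
\end{proof}

We shall need vectors with small entries. They are provided by the classical gliding hump argument.

\begin{lemma}\label{hump}
Let $V$ be an infinite-dimensional subspace of $\ell^2(I)$, let $I'\subseteq I$ be finite, and let $\kappa>0$. There is a finitely supported unit vector $u$ that vanishes on $I'$ and satisfies $\|u\|_\infty\le\kappa$ and $\dist(u,V)\le\kappa$.
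\end{lemma}
\begin{proof}
Fix an integer $N\ge\kappa^{-2}$. The space $V$ contains unit vectors vanishing on any given finite set. By truncating and normalizing such vectors we find, one after another, finitely supported unit vectors $z_1,\dots,z_N$ with $\dist(z_i,V)\le\kappa/N$, whose supports are disjoint from each other and from $I'$. Put $u=N^{-1/2}\sum_iz_i$.
\end{proof}

The next lemma rests on the familiar geometric decay of the Haar coefficients of the indicator function of an interval. Put $C_q=5/(1-2^{-q/2})$.

\begin{lemma}\label{haar}
For each unit vector $u\in\ell^2(I)$ there are an index set $\Lambda$, an index $\lambda_0\in\Lambda$ and an isometry $G:\ell^2(I)\to\ell^2(\Lambda)$ such that $Gu=\delta_{\lambda_0}$ and $\nu_q(G)\le C_q$ for all $0<q\le1$.
\end{lemma}
\begin{proof}
The coordinates outside the support of $u$ can be left unchanged, so we assume that $u_n\ne0$ for all $n$. Divide $[0,1)$ into consecutive intervals $D_n$ of length $|u_n|^2$. The formula $\Phi\delta_n=u_n^{-1}\chi_{D_n}$ defines an isometry $\Phi:\ell^2(I)\to L^2[0,1]$, and $\Phi u$ is the constant function $1$. Let $Gz$ be the sequence of coefficients of $\Phi z$ in the orthonormal Haar basis, and let $\lambda_0$ be the index of the constant function.

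Fix $n$ and put $t=|u_n|^2$. Let $h_Q$ be the Haar function of a dyadic interval $Q$ of length $2^{-k}$. Then $\la\Phi\delta_n,h_Q\ra=0$ unless the interior of $Q$ contains an endpoint of $D_n$. This happens for at most two intervals $Q$ for each $k$. Moreover,
$$|\la\Phi\delta_n,h_Q\ra|\le t^{-1/2}2^{k/2}|D_n\cap Q|\le\min\{2^kt,(2^kt)^{-1}\}^{1/2}.$$
Summing two geometric series, we get $\|G\delta_n\|_q^q\le1+4/(1-2^{-q/2})\le C_q$.
\end{proof}

From now until the end of Section 3 we work in two settings at the same time.

\begin{definition}\label{settings}
In \emph{Setting I} we put $q=1$ and $\mathcal P=[1,2)$. An \emph{admissible operator on $\ell^2(I)$} is a bounded operator $A:\ell^2(I)\to\ell^2(I)$ with $\nu_1(A)<\infty$.

In \emph{Setting II} the exponent $q\in(0,1]$ is arbitrary and $\mathcal P=(0,2)$. An \emph{admissible operator on $\ell^2(I)$} is a bounded operator $A:\ell^2(I)\to\ell^2(J)$, for some $J\supseteq I$, with $\nu_r(A)<\infty$ for all $0<r\le1$.
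\end{definition}

In both settings products and finite direct sums of admissible operators are admissible. By interpolation, an admissible operator $A$ satisfies $\nu_p(A)<\infty$ for all $p\in\mathcal P$.

\begin{lemma}\label{rankone}
Let $u\in\ell^2(I)$ be a unit vector and let $-\frac14\le t\le\frac14$. In either setting there is an admissible operator $A$ on $\ell^2(I)$ such that
$$A^*A=1+t\,u\otimes u,\qquad\nu_q(A-\iota)\le2C_q|t|^{q/2}.$$
\end{lemma}
\begin{proof}
\emph{Setting I.} We use the Cholesky factor of a rank one modification of the identity (cf.\ \cite{GGMS}), with a suitable order of the coordinates. Let $A$ be the identity on the coordinates outside the support of $u$. Label the support by $1,2,\dots$ so that $|u_1|\ge|u_2|\ge\dots$, and put
$$\sigma_0=1,\qquad\sigma_m=1+t\sum_{k\le m}|u_k|^2\in[\tfrac34,\tfrac54].$$
Define an upper triangular matrix by
$$A_{mm}=\sqrt{\sigma_m/\sigma_{m-1}},\qquad A_{mn}=\frac{t\,u_m\overline{u_n}}{\sqrt{\sigma_m\sigma_{m-1}}}\quad(m<n).$$
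Since $t|u_k|^2/(\sigma_k\sigma_{k-1})=\sigma_{k-1}^{-1}-\sigma_k^{-1}$, for $m\le n$ we have
$$\sum_{k<m}\overline{A_{km}}A_{kn}=t\,u_m\overline{u_n}\,(1-\sigma_{m-1}^{-1}),\qquad A_{mm}A_{mn}=\delta_{mn}+t\,u_m\overline{u_n}\,\sigma_{m-1}^{-1}.$$
Adding these equalities, we see that the columns of $A$ have Gram matrix $1+t\,u\otimes u$. Hence $A$ is bounded and $A^*A=1+t\,u\otimes u$. For $m\le n$ we have
$$|A_{mn}-\delta_{mn}|\le\tfrac43|t||u_m||u_n|\le\tfrac43|t||u_m|^2.$$
Therefore $\nu_1(A-\iota)\le\frac43|t|$.

\emph{Setting II.} Take $G$ from Lemma~\ref{haar}, with $\Lambda$ disjoint from $I$, and let $J=I\cup\Lambda$. If $t\ge0$, put $Az=z\oplus\sqrt t\,\la z,u\ra\delta_{\lambda_0}$. Then $A$ clearly has the required properties. If $t<0$, put
$$Az=\sqrt{1+t}\;z\oplus\sqrt{|t|}\,\big(Gz-\la z,u\ra\delta_{\lambda_0}\big).$$
The $\lambda_0$-th coordinate of $Gz$ is $\la z,u\ra$, so the vector in parentheses is $Gz$ with one coordinate replaced by $0$. Thus
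$$\|Az\|^2=(1+t)\|z\|^2+|t|\big(\|z\|^2-|\la z,u\ra|^2\big)=\|z\|^2+t|\la z,u\ra|^2,$$
and $\nu_r(A-\iota)\le|t|^r+C_r|t|^{r/2}\le2C_r|t|^{r/2}$ for all $0<r\le1$.
\end{proof}

It is essential that the estimate in Lemma~\ref{rankone} does not depend on $u$, which need not belong to $\ell^q$. This allows us to correct small errors of rank two.

\begin{lemma}\label{correction}
In either setting, for every $\eta>0$ there is $\tau=\tau(q,\eta)>0$ with the following property. If $R:H\to\ell^2(I)$ is bounded and $R^*R-1$ has rank at most two and norm at most $\tau$, then there is an admissible operator $A$ on $\ell^2(I)$ such that $AR$ is an isometry, $\|A\|^2\le\frac54$ and $\nu_q(A-\iota)\le\eta$.
\end{lemma}
\begin{proof}
Let $\tau\le\frac15$ and $Q=R^*R$. Then $W=RQ^{-1/2}$ is an isometry. The operator $K=W(Q^{-1}-1)W^*$ is self-adjoint, has rank at most two, and satisfies $\|K\|\le\frac54\tau\le\frac14$. Also,
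$$R^*(1+K)R=Q+Q^{1/2}(Q^{-1}-1)Q^{1/2}=1.$$
Write $K=t_1v_1\otimes v_1+t_2v_2\otimes v_2$ with $v_1,v_2$ orthonormal. Lemma~\ref{rankone} gives $A_1$ with $A_1^*A_1=1+t_1v_1\otimes v_1$. Then $v=A_1v_2$ is a unit vector and $A_1^*v=v_2$. The same lemma gives $A_2$ with $A_2^*A_2=1+t_2v\otimes v$. The product $A=A_2A_1$ satisfies $A^*A=1+K$, so $AR$ is an isometry and $\|A\|^2\le\frac54$. By \eqref{product},
$$\nu_q(A-\iota)\le\big(1+2C_q(\tfrac54\tau)^{q/2}\big)^2-1,$$
which is at most $\eta$ when $\tau$ is small.
\end{proof}

\section{Approximation of isometries by unitary operators}

We first show that the range of an isometry can be brought close to any given vector at an arbitrarily small cost. A vector orthogonal to the range is drawn into it by a long chain of plane rotations through a small angle. The rotations involve disjointly supported vectors, so their costs do not add up. The idea of replacing one large rotation by many small ones is familiar from Berg's gradual exchange technique \cite{B}.

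\begin{prop}\label{step}
Let $T:H\to\ell^2(I)$ be an isometry, let $w\in\ell^2(I)$ be a unit vector, and let $0<\eta\le1$. In either setting there is an admissible operator $A$ on $\ell^2(I)$ such that $AT$ is an isometry and
$$\|A\|\le2,\qquad\nu_q(A-\iota)\le\eta,\qquad\dist(w,\ran AT)\le\eta.$$
\end{prop}
\begin{proof}
Let $V=\ran T$, and let $P$ be the orthogonal projection onto $V$. If $w\in V$, take $A=1$. Otherwise, suppose that $A$ satisfies the assertion for the unit vector $(w-Pw)/\|w-Pw\|$ and some $\eta'\le\eta$. Since $APw\in\ran AT$, we have
$$\dist(w,\ran AT)\le\|(A-\iota)Pw\|+\eta'.$$
By Lemma~\ref{small}(b), this is at most $\eta$ when $\eta'$ is small. We may therefore assume that $w\perp V$.

\emph{Step 1: the parameters.} By Lemma~\ref{small}(b), there is $0<\alpha\le\eta/16$ such that
\begin{equation}\label{alpha}
\|\Delta w\|\le\eta/2\quad\text{whenever }\|\Delta\|\le3\text{ and }\nu_q(\Delta)\le\alpha.
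\end{equation}
Choose $0<s\le\frac12$ with $2C_qs^q\le\alpha$, put $c=\sqrt{1-s^2}$, and choose $L\in\NN$ with $c^L\le\alpha$. Let $\tau=\tau(q,\alpha)$ be as in Lemma~\ref{correction}. Choose a unit vector $u_0$, with finite support $I_0$, such that $\|u_0-w\|\le\min\{\alpha,\tau/2\}$. Put $\xi_0=u_0$.

\emph{Step 2: the chain.} We construct $u_j$, $D_j$, $v_j$ and $\xi_j$ for $j=1,\dots,L$ by induction. At each stage $\xi_{j-1}$ will belong to $\ell^p$ for all $p\in\mathcal P$, and in particular to $\ell^q$. By Lemma~\ref{hump}, there is a unit vector $u_j\in\ell^2(I)$ whose support $I_j$ is finite and disjoint from $I_0,\dots,I_{j-1}$, and which satisfies
\begin{equation}\label{uj}
\dist(u_j,V)\le\alpha/L,\qquad\|\xi_{j-1}\|_q^q\,\|u_j\|_\infty^q\le\alpha.
\end{equation}
Lemma~\ref{rankone}, applied in $\ell^2(I_j)$, gives an admissible $D_j:\ell^2(I_j)\to\ell^2(J_j)$ with
$$D_j^*D_j=1-s^2u_j\otimes u_j,\qquad\nu_q(D_j-\iota)\le\alpha.$$
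In Setting I we have $J_j=I_j$. In Setting II we take the sets $J_j\setminus I_j$ disjoint from $I$ and from each other. Put
$$v_j=c^{-1}D_ju_j,\qquad\xi_j=c\,\xi_{j-1}-s\,v_j,\qquad\zeta_j=s\,\xi_{j-1}+c\,v_j.$$
Then $v_j$ is a unit vector and $D_j^*v_j=cu_j$. Since $D_j$ is admissible and $u_j$ is finitely supported, $v_j$ and $\xi_j$ belong to $\ell^p$ for all $p\in\mathcal P$. This completes the inductive step.

The vectors $u_0,v_1,\dots,v_L$ have disjoint supports, so they are orthonormal. The pair $(\xi_j,\zeta_j)$ is obtained from $(\xi_{j-1},v_j)$ by a rotation. By induction, $\zeta_1,\dots,\zeta_L,\xi_L$ is an orthonormal basis of the span $X$ of $u_0,v_1,\dots,v_L$. Iterating the identity $\xi_{j-1}=s\zeta_j+c\xi_j$, we obtain
\begin{equation}\label{u0}
u_0=\sum_{j=1}^Lsc^{j-1}\zeta_j+c^L\xi_L.
\end{equation}

\emph{Step 3: the operator $B$.} Let $D$ be the direct sum of $D_1,\dots,D_L$ and the identity on the remaining coordinates of $I$. Define
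$$B=D+s\sum_{j=1}^L\xi_{j-1}\otimes u_j.$$
This operator is admissible. Each column of $B-\iota$ involves at most one index $j$, so \eqref{columns} and \eqref{uj} give
\begin{equation}\label{Bclose}
\nu_q(B-\iota)\le2\alpha.
\end{equation}

Let $Y$ be the orthogonal complement of $\{u_0,\dots,u_L\}$ in $\ell^2(I)$. On $Y$ the operator $B$ coincides with $D$ and is isometric. We have $BY\perp X$, because $D^*u_0=u_0$ and $D^*v_j=cu_j$. Furthermore, $Bu_0=u_0$ and $Bu_j=\zeta_j$ for $j\ge1$. Hence $B$ is isometric on $u_0^\perp$, and $B(u_0^\perp)\perp\xi_L$.

Put $g=\sum_{j=1}^Lsc^{j-1}u_j$. Then $g\perp u_0$ and $\|g\|\le1$, and \eqref{u0} becomes
\begin{equation}\label{Bg}
u_0=Bg+c^L\xi_L.
\end{equation}
For $z\perp u_0$ it follows that $\la Bz,Bu_0\ra=\la Bz,Bg\ra=\la z,g\ra$. Therefore
\begin{equation}\label{BB}
B^*B=1+u_0\otimes g+g\otimes u_0,
\end{equation}
and in particular $\|B\|^2\le2$.

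\emph{Step 4: the correction.} By \eqref{BB}, the operator $(BT)^*BT-1$ has rank at most two. Since $T^*w=0$, its norm is at most $2\|T^*u_0\|\le2\|u_0-w\|\le\tau$. Lemma~\ref{correction} gives an admissible operator $A'$ such that $A'BT$ is an isometry, $\|A'\|^2\le\frac54$ and $\nu_q(A'-\iota)\le\alpha$.

Let $A=A'B$. Then $\|A\|\le2$, and \eqref{product} and \eqref{Bclose} give $\nu_q(A-\iota)\le5\alpha\le\eta$. By \eqref{uj} we have $\|g-Pg\|\le\alpha$. So \eqref{Bg} yields
$$\|w-BPg\|\le\|w-u_0\|+c^L+\|B\|\,\|g-Pg\|\le4\alpha.$$
Finally, by \eqref{alpha},
$$\|w-APg\|\le\|w-A'w\|+\|A'\|\,\|w-BPg\|\le\eta/2+8\alpha\le\eta.$$
Since $APg\in\ran AT$, the proof is complete.
\end{proof}

Applying the proposition infinitely many times, we fill the whole space.

\begin{theorem}\label{unitary}
Fix one of the two settings. Let $U:H\to\ell^2(I)$ be an isometry, let $p_0\le p_1$ belong to $\mathcal P$, and let $\eps>0$. There are an index set $J\supseteq I$, with $J=I$ in Setting I, a unitary operator $T:H\to\ell^2(J)$, and a linear map $\Delta:\bigcup_{p\in\mathcal P}\ell^p(I)\to\ell^2(J)$ such that
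\begin{itemize}
\item[(a)] $\nu_p(\Delta)<\infty$ for all $p\in\mathcal P$, and $\nu_p(\Delta)\le\eps$ for $p_0\le p\le p_1$;
\item[(b)] $Tx=Ux+\Delta Ux$ whenever $Ux\in\ell^p(I)$ for some $p\in\mathcal P$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $\gamma=\log(1+\eps)$, and let $(x_k)_k$ be dense in $H$. Choose exponents $r_k\in[\max\{p_1,1\},2)$ increasing to $2$. In Setting I put $q_k=1$. In Setting II let $q_k\le\min\{p_0,1\}$ decrease to $0$.

Starting from $I_0=I$ and $T_0=U$, we construct admissible operators $A_k:\ell^2(I_{k-1})\to\ell^2(I_k)$, isometries $T_k=A_kT_{k-1}$, indices $a_k\in I_{k-1}$ and vectors $y_k\in H$ such that
\begin{itemize}
\item[(i)] $\nu_p(A_k-\iota)\le2^{-k}\gamma$ for $q_k\le p\le r_k$;
\item[(ii)] $\|T_kx-T_{k-1}x\|\le2^{-k}$ for $x\in\{x_1,\dots,x_k,y_1,\dots,y_{k-1}\}$;
\item[(iii)] $\|T_ky_k-\delta_{a_k}\|\le2^{-k}$.
\end{itemize}
Given $T_{k-1}$ and $a_k$, we apply Proposition~\ref{step} with $q=q_k$, $w=\delta_{a_k}$ and $\eta\le2^{-k}$. This gives (iii). By Lemma~\ref{small}, conditions (i) and (ii) hold if $\eta$ is small enough.

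The indices $a_k$ are chosen so that every element of $J=\bigcup_kI_k$ occurs infinitely often. To arrange this, fix in advance a sequence of pairs $(l_k,i_k)$ with $0\le l_k<k$ in which each pair occurs infinitely often. Enumerate each $I_l$ when it is constructed, and let $a_k$ be the $i_k$-th element of $I_{l_k}$.

By (ii), the isometries $T_k$ converge strongly to an isometry $T:H\to\ell^2(J)$. By (ii) and (iii), $\|Ty_k-\delta_{a_k}\|\le2^{1-k}$. Hence the closed subspace $\ran T$ contains $\delta_a$ for every $a\in J$, and $T$ is unitary.

Fix $p\in\mathcal P$ and put $\beta_k=\nu_p(A_k-\iota)$. Every $\beta_k$ is finite, and by (i) we have $\beta_k\le2^{-k}\gamma$ for all large $k$. If $p_0\le p\le p_1$, this inequality holds for all $k$. The products $\Pi_k=A_k\cdots A_1$ satisfy
$$\nu_p(\Pi_k-\Pi_{k-1})\le\beta_k\prod_{l<k}(1+\beta_l),\qquad\text{where }\Pi_0=\iota.$$
So for $z\in\ell^p(I)$ the limit $\Delta z=\lim_k\Pi_kz-z$ exists in $\ell^p(J)$, and hence in $\ell^2(J)$. Moreover,
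$$\nu_p(\Delta)\le\prod_k(1+\beta_k)-1\le\exp\Big(\sum_k\beta_k\Big)-1.$$
This proves (a). Part (b) follows from $T_k=\Pi_kU$.
\end{proof}

\section{Riesz bases with sparse coefficients}

We now translate Theorem~\ref{unitary} into the language of frames.

\begin{theorem}\label{main}
Let $F=(f_n)_{n\in I}$ be a frame for $H$, let $0<p_0\le p_1<2$, and let $\eps>0$.
\begin{itemize}
\item[(a)] If $p_0\ge1$, there is a Riesz basis $E=(e_n)_{n\in I}$ with the same frame operator as $F$ such that
\begin{equation}\label{mainineq}
\big\|(\la x,e_n-f_n\ra)_n\big\|_p\le\eps\,\big\|(\la x,f_n\ra)_n\big\|_p,\qquad x\in H,\quad p_0\le p\le p_1.
\end{equation}
\item[(b)] For arbitrary $p_0$ there is a Riesz basis $E=(e_n)_{n\in J}$, $J\supseteq I$, with the same frame operator as $F$, such that \eqref{mainineq} holds with $f_n=0$ for $n\in J\setminus I$. In addition, there is a linear map $\Gamma$, bounded from $\ell^p(I)$ to $\ell^p(J)$ for every $0<p<2$, such that $U_Ex=\Gamma U_Fx$ whenever $U_Fx\in\bigcup_{p<2}\ell^p(I)$.
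\end{itemize}
If $F$ is a Parseval frame, then in both cases $E$ is an orthonormal basis.
\end{theorem}
\begin{proof}
We may assume that $\eps\le1$. Let $S=U_F^*U_F$. We apply Theorem~\ref{unitary} to the isometry $U=U_FS^{-1/2}$, in Setting I for (a) and in Setting II for (b). The operator $W=TS^{1/2}$ is invertible and $W^*W=S$. Thus $W$ is the analysis operator of a Riesz basis $E$ with frame operator $S$, and $E$ is orthonormal if $S=1$.

If $U_Fx=US^{1/2}x$ belongs to $\ell^p$ for some $p\in\mathcal P$, then $Wx-U_Fx=\Delta U_Fx$. Since $\nu_p(\Delta)\le\eps\le1$ implies $\|\Delta z\|_p\le\eps\|z\|_p$, we obtain \eqref{mainineq}. If $U_Fx\notin\ell^p$, that inequality is trivial. In (b) we put $\Gamma=\iota+\Delta$.
\end{proof}

The first consequence solves (P1).

\begin{cor}\label{domination}
Let $F$ be a frame for $H$, $0<p<2$ and $\eps>0$. There is a Riesz basis $E$ with the same frame operator such that
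$$\|U_Ex\|_p\le(1+\eps)\|U_Fx\|_p,\qquad x\in H.$$
In particular, a subset of $H$ is $\ell^1$-frame-bounded if and only if it is $\ell^1$-bounded. Its coefficients are bounded in $\ell^1$ with respect to some Parseval frame if and only if they are so with respect to some orthonormal basis.
\end{cor}
\begin{proof}
Apply Theorem~\ref{main} with a smaller $\eps$, and use the subadditivity of $\|\cdot\|_p^{\min(p,1)}$.
\end{proof}

\begin{remark}
The range $p<2$ is sharp. By Remark~\ref{obstacles}(b), inequality \eqref{mainineq} with $p=2$ and $\eps<1$ fails for every redundant frame.

For $p>2$ even Corollary~\ref{domination} fails, with any constant in place of $1+\eps$. Let $(h_k)_k$ be an orthonormal basis, and let $F$ be the Parseval frame in which $k^{-1/2}h_k$ is repeated $k$ times. Then
$$\|U_Fx\|_p\le\big\|(k^{1/p-1/2}\la x,h_k\ra)_k\big\|_2,$$
so $\|U_Fx_m\|_p\to0$ for every weakly null sequence $(x_m)_m$. For a Riesz basis $E$, however, the vectors $x_m=U_E^{-1}\delta_m$ are weakly null and $\|U_Ex_m\|_p=1$.

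For $p<1$ our proof uses the added zero vectors, and we make no claim about \eqref{mainineq} without them.
\end{remark}

Heil and Yu also ask whether for every Riesz basis $F$ there is a Riesz basis $E$ such that $H_E$ properly contains $H_F$ \cite[Section 3]{HY}. This is true for every frame.

\begin{cor}
For each frame $F$ for $H$ there is a Riesz basis $E$ such that $H_F\subsetneq H_E$.
\end{cor}
\begin{proof}
Add a vector $f_0=0$ to $F$, and apply Theorem~\ref{main}(a) with $p=1$ and $\eps=\frac12$. Then $H_F\subseteq H_E$, and $x=U_E^{-1}\delta_0$ belongs to $H_E$. If $x$ belonged to $H_F$, we would have
$$1+\|U_Fx\|_1=\|\delta_0-U_Fx\|_1\le\tfrac12\|U_Fx\|_1<\infty,$$
which is impossible.
\end{proof}

Rates of $N$-term approximation by frames are usually obtained from the decay of the decreasing rearrangement $(z_N^*)_N$ of the moduli of the coefficient sequence $z$. Our last corollary says that redundancy is never needed to obtain the usual rates.

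\begin{cor}\label{rates}
For each Parseval frame $F$ for $H$ there is an orthonormal basis $E$ with the following property. For all $s>\frac12$ and $\beta\in\mathbb R$ there is a constant $C$ such that, for every $x\in H$,
$$\sup_N\frac{N^s\,(U_Ex)_N^*}{\log^\beta(N+1)}\le C\sup_N\frac{N^s\,(U_Fx)_N^*}{\log^\beta(N+1)}.$$
If the right-hand side is finite, the best $N$-term approximation of $x$ in the basis $E$ has error $O(N^{1/2-s}\log^\beta N)$.
\end{cor}
\begin{proof}
Take $E$ and $\Gamma$ from Theorem~\ref{main}(b). Suppose that $z=U_Fx$ satisfies $z_k^*\le k^{-s}\log^\beta(k+1)$ for all $k$, and fix $p<1/s<r<2$. Write $z=z'+z''$, where $z'$ consists of $N$ largest entries of $z$. With constants independent of $x$ and $N$ we have
$$\|z'\|_p\le C'N^{1/p-s}\log^\beta(N+1),\qquad\|z''\|_r\le C'N^{1/r-s}\log^\beta(N+1).$$
Hence
$$(\Gamma z)_{2N-1}^*\le N^{-1/p}\|\Gamma z'\|_p+N^{-1/r}\|\Gamma z''\|_r\le C''N^{-s}\log^\beta(N+1).$$
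Since $U_Ex=\Gamma z$, the first assertion follows. The second follows by summing the squares of the discarded coefficients.
\end{proof}

The bases constructed here do not inherit any group structure that the frame may have, and the construction uses the infinite dimension of $H$ in an essential way.

\section{Uniform approximation of Bessel sequences}

For $p>2$ we measure the perturbation against $\|x\|$. The argument is then much shorter, and it does not need a lower frame bound.

\begin{theorem}\label{uniform}
Let $F=(f_n)_{n\in\NN}$ be a Bessel sequence in $H$, let $2<p\le\infty$, and let $\eps>0$. There is a Riesz basis $(e_n)_{n\in\NN}$ for $H$, with frame bounds $\eps^2/9$ and $\max\{\|U_F\|^2,\eps^2/9\}$, such that
$$\big\|(\la x,e_n-f_n\ra)_n\big\|_p\le\eps\|x\|,\qquad x\in H.$$
In particular, $\|e_n-f_n\|\le\eps$ for all $n$.
\end{theorem}
\begin{proof}
Put $U=U_F$ and $\rho=\eps/3$. Let $H_1$ be the spectral subspace of $U^*U$ for $[\rho^2,\infty)$. Then $\|Ux\|\ge\rho\|x\|$ on $H_1$, and $\|Ux\|_p\le\|Ux\|\le\rho\|x\|$ on $H_1^\perp$.

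If $H_1$ is finite-dimensional, put $H_0=\{0\}$. Otherwise, let $X$ be any closed infinite-dimensional subspace of $H_1$. Apply Lemma~\ref{hump} to the closed subspace $UX$, and project the resulting vector $u$ onto $UX$. This gives $y\in X$ with
$$\|Uy\|\ge1-\kappa,\qquad\|Uy\|_p\le\|u\|_p+\kappa\le\kappa^{1-2/p}+\kappa.$$
Thus $X$ contains unit vectors $y$ with $\|Uy\|_p$ arbitrarily small. By induction we find an orthonormal sequence $(y_j)_j$ in $H_1$ with $\|Uy_j\|_p\le2^{-j}\rho$. Let $H_0$ be its closed linear span. In both cases $\|Uy\|_p\le\rho\|y\|$ for $y\in H_0$.

Let $M=H_1\ominus H_0$. Then $M^\perp=H_0\oplus H_1^\perp$ is infinite-dimensional. The subspace $UM$ is closed and has infinite codimension in $\ell^2(\NN)$. Indeed, either it is finite-dimensional, or it meets the infinite-dimensional space $UH_0$ only in $0$. Choose a unitary operator $Z:M^\perp\to(UM)^\perp$, and define
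$$W(x'+x'')=Ux'+\rho Zx'',\qquad x'\in M,\quad x''\in M^\perp.$$
The operator $W$ is surjective and $\|W(x'+x'')\|^2=\|Ux'\|^2+\rho^2\|x''\|^2$. So $W$ is the analysis operator of a Riesz basis $(e_n)_n$ with the stated bounds. For $x=x'+x''$ we have
$$\|Wx-Ux\|_p\le\rho\|Zx''\|+\|Ux''\|_p\le3\rho\|x''\|\le\eps\|x\|.$$
In particular, $|\la x,e_n-f_n\ra|\le\eps\|x\|$ for all $x$ and $n$.
\end{proof}

This solves (P2). The order $\eps^2$ of the lower bound cannot be improved, since $f_1=0$ forces $\|e_1\|\le\eps$. For a Riesz basis the map $e_n\mapsto e_{n+1}$ extends to a bounded operator. We therefore obtain the following statement, which is proved in \cite[Corollary 3.8]{CH} for frames of finite excess.

\begin{cor}
For every Bessel sequence $(f_n)_{n\in\NN}$ in $H$ and every $\eps>0$ there are a bounded operator $R$ on $H$ and a vector $\varphi\in H$ such that $(R^{n-1}\varphi)_{n\in\NN}$ is a Riesz basis and $\|R^{n-1}\varphi-f_n\|\le\eps$ for all $n$.
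\end{cor}

\section{Translates and unions of $\ell^1$-bounded sets}

It remains to discuss (P3). By Corollary~\ref{domination}, we no longer have to distinguish between the two notions in Definition~\ref{defbdd}.

\begin{prop}\label{translates}
If $M\subseteq H$ is $\ell^1$-frame-bounded and $x_0\in H$, then $M+x_0$ and $M\cup\{x_0\}$ are $\ell^1$-frame-bounded.
\end{prop}
\begin{proof}
Assume that $x_0\ne0$, and let $F$ be a frame with $\sup_{x\in M}\|U_Fx\|_1<\infty$. Apply Lemma~\ref{haar} to $u=U_Fx_0/\|U_Fx_0\|$. Then $GU_F$ is the analysis operator of a frame. We have $\|GU_Fx\|_1\le C_1\|U_Fx\|_1$ for all $x$, and $GU_Fx_0$ has only one non-zero entry.
\end{proof}

For unions we identify $H$ with $\bigoplus_{k\ge1}H_k$, where $H_k$ is the coordinate space of dimension $2^k$. On $H_k$ consider the Walsh--Hadamard matrix
$$\Omega_k=2^{-k/2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}^{\otimes k}.$$
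It is a self-adjoint unitary matrix of trace zero, and all its entries have modulus $2^{-k/2}$. Let $E_k$ be the standard basis of $H_k$, and let $E_k'=\Omega_kE_k$. Then $E=\bigcup_kE_k$ and $E'=\bigcup_kE_k'$ are orthonormal bases of $H$. Apart from their first two members, the Haar and Walsh systems in $L^2[0,1]$ are related in this way. We combine an averaging argument with a standard form of the discrete uncertainty principle (cf.\ \cite{WW}).

\begin{theorem}\label{unions}
Let $F=(f_n)_n$ be a frame for $H$ with bounds $A$ and $B$, and let $1\le p<2$. Then
$$\max_{x\in E_k\cup E_k'}\|U_Fx\|_p^p\ge A\,B^{p/2-1}\,2^{k(2-p)/4},\qquad k\ge1.$$
\end{theorem}
\begin{proof}
Put $d=2^k$. Let $a_n$ be the orthogonal projection of $f_n$ onto $H_k$, and let $b_n=\Omega_ka_n$. Then
$$\sum_{x\in E_k\cup E_k'}\|U_Fx\|_p^p=\sum_n\big(\|a_n\|_p^p+\|b_n\|_p^p\big).$$
Let $p'$ be the exponent conjugate to $p$. The Riesz--Thorin theorem gives $\|b_n\|_{p'}\le d^{1/2-1/p}\|a_n\|_p$. By H\"older's inequality,
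$$\|a_n\|^2=\|b_n\|^2\le d^{1/2-1/p}\|a_n\|_p\|b_n\|_p.$$
Since $\|a_n\|\le\|f_n\|\le\sqrt B$, it follows that
$$\|a_n\|_p^p+\|b_n\|_p^p\ge2d^{(2-p)/4}\|a_n\|^p\ge2d^{(2-p)/4}B^{p/2-1}\|a_n\|^2.$$
Now $\sum_n\|a_n\|^2=\sum_{x\in E_k}\|U_Fx\|^2\ge Ad$, and $E_k\cup E_k'$ has $2d$ elements.
\end{proof}

\begin{cor}\label{conjectures}
\begin{itemize}
\item[(a)] The sets $E\cup\{0\}$ and $E'\cup\{0\}$ are $\ell^1$-bounded, but neither their union nor their sum is $\ell^1$-frame-bounded.
\item[(b)] There is no frame $F$ such that $H_E\cup H_{E'}\subseteq H_F$.
\item[(c)] The bounded set $E\cup E'$ is uniformly separated and is not $\ell^1$-bounded.
\end{itemize}
\end{cor}
\begin{proof}
(a) An orthonormal basis is $\ell^1$-bounded with respect to itself. Both the union and the sum contain $E\cup E'$, which is not $\ell^1$-frame-bounded by Theorem~\ref{unions}.

(b) If $H_E\subseteq H_F$, then $U_FU_E^{-1}$ maps $\ell^1$ into $\ell^1$, and it is bounded there by the closed graph theorem. Hence $\sup_{x\in E}\|U_Fx\|_1<\infty$. The same applies to $E'$, and this contradicts Theorem~\ref{unions}.

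(c) Distinct elements $x,y$ of $E\cup E'$ satisfy $|\la x,y\ra|\le2^{-1/2}$, so $\|x-y\|^2\ge2-\sqrt2$.
\end{proof}

Parts (a) and (b) confirm the first two conjectures quoted in (P3), and part (c) disproves the third. Thus the hypothesis under which (P1) was answered in \cite{HY} is false, although the conclusion drawn from it is true.

We finish by showing that the Riesz basis in Corollary~\ref{domination} cannot be taken orthonormal for a general frame. So frames, Riesz bases, Parseval frames and orthonormal bases give exactly two different notions of $\ell^1$-boundedness.

\begin{example}
Let $Q_k=1+\frac12\Omega_k$ and $M=\bigcup_kQ_k^{1/2}E_k$. The set $M$ is a Riesz basis, so it is $\ell^1$-bounded with respect to its dual basis. Suppose that $F=(f_n)_n$ is a Parseval frame with $\|U_Fx\|_1\le C$ for all $x\in M$.

Fix $k$, put $d=2^k$, and let $a_n=Q_k^{1/2}P_kf_n$, where $P_k$ is the orthogonal projection onto $H_k$. Then
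$$\sum_na_n\otimes a_n=Q_k,\qquad\|a_n\|^2\le\tfrac32,\qquad\sum_n\|a_n\|_1\le Cd.$$
For $a\in H_k$ we have
$$|\la\Omega_ka,a\ra|\le\min\{d^{-1/2}\|a\|_1^2,\|a\|^2\}\le d^{-1/4}\|a\|_1\|a\|.$$
Therefore
$$\frac d2=\operatorname{tr}(\Omega_kQ_k)=\sum_n\la\Omega_ka_n,a_n\ra\le\sqrt{3/2}\;Cd^{3/4},$$
which is false for large $k$.
\end{example}

\begin{thebibliography}{99}

\bibitem{B} I.~D.~Berg, \emph{On approximation of normal operators by weighted shifts}, Michigan Math. J. 21 (1974), 377--383.

\bibitem{CC} P.~G.~Casazza and O.~Christensen, \emph{Frames containing a Riesz basis and preservation of this property under perturbation}, SIAM J. Math. Anal. 29 (1998), 266--278.

\bibitem{C} O.~Christensen, \emph{An Introduction to Frames and Riesz Bases}, 2nd ed., Birkh\"auser, 2016.

\bibitem{CH} O.~Christensen and M.~Hasannasab, \emph{Completion versus removal of redundancy by perturbation}, arXiv:2106.00511.

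\bibitem{GGMS} P.~E.~Gill, G.~H.~Golub, W.~Murray and M.~A.~Saunders, \emph{Methods for modifying matrix factorizations}, Math. Comp. 28 (1974), 505--535.

\bibitem{HH} B.~H.~Haak and M.~Haase, \emph{Square function estimates and functional calculi}, arXiv:1311.0453.

\bibitem{HY} C.~Heil and P.-T.~Yu, \emph{$\ell^1$-bounded sets}, arXiv:2307.05536.

\bibitem{K} G.~Kutyniok, \emph{Sparsity equivalence of anisotropic decompositions}, arXiv:1101.3638.

\bibitem{WW} A.~Wigderson and Y.~Wigderson, \emph{The uncertainty principle: variations on a theme}, Bull. Amer. Math. Soc. 58 (2021), 225--261.

\end{thebibliography}

\end{document}
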